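\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\tA}{\widetilde{\bm{A}}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Eigenvalue Bounds for Random Matrices via Random Signings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
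Mohanty and Rajaraman used the second moment of a characteristic polynomial to bound, up to constant factors, the eigenvalues of non-asymptotic Girko matrices, non-asymptotic Wigner matrices, and random regular graphs. We give short self-contained proofs of all three theorems. The Girko argument is unchanged. For the two harder theorems, we divide the characteristic polynomial of a randomly signed graph by its matching polynomial, which leaves only disjoint cycles to count. We obtain:
\begin{enumerate}[label=(\roman*)]
\item The bound on the norm of a Wigner matrix, with its fourth moment hypothesis removed.
\item The bound $O(\sqrt d)$ on the second eigenvalue in the configuration model, for all $n$ and $d$. A single resampling step replaces all estimates of mixed moments.
\end{enumerate}
Neither proof uses nonbacktracking matrices. The nonbacktracking estimate that forms the other half of the Wigner theorem receives a separate proof of less than a page.
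\end{abstract}

\section{Introduction}

Write $\rho(M)$ for the largest modulus of an eigenvalue of a square matrix $M$. A large eigenvalue is a small zero of $\det(I-zM)$, and a small zero forces this polynomial to be large on average over a surrounding circle. Mohanty and Rajaraman \cite{MR25}, inspired by \cite{BLR25}, turned this into a method for bounding $\rho(\bM)$ when $\bM$ is random. If all entries are independent and centered, the terms of the determinant are orthogonal and the method takes a few lines. If $\bM$ is Hermitian, the factors $\bM_{ij}\bM_{ji}=|\bM_{ij}|^2$ destroy orthogonality. Most of the work in \cite{MR25} goes into handling this problem, through the nonbacktracking matrix, and into handling the dependence between the edges of a regular graph.

We deal with both problems by introducing random signs. Let $G$ be a multigraph on $[n]$, with loops and parallel edges allowed, in which each edge $e=(u,v)$ has an arbitrary orientation and a weight $w_e\in\mathbb{C}$. Given signs $s_e\in\{\pm1\}$, define the Hermitian matrix
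\begin{equation}\label{eq:signed}
A_s=\sum_{e=(u,v)}s_e\,\bigl(w_eE_{uv}+\overline{w_e}\,E_{vu}\bigr),
\end{equation}
where $E_{uv}$ are the matrix units. A \emph{cycle packing} is the edge set of a possibly empty family of vertex-disjoint cycles of $G$. Loops and pairs of parallel edges count as cycles.

\begin{theorem}\label{thm:signing}
Let $\tau>0$ satisfy $\sum_{e\ni v}|w_e|^2\le\tau^2/4$ at every vertex $v$. For independent uniform signs $\bs$,
\[
\E\rho(A_{\bs})^2\le\tau^2\sum_{\text{cycle packings }F}\ \prod_{e\in F}\frac{16\,|w_e|^2}{\tau^2}.
\]
\end{theorem}

The reason is that the troublesome factors $|w_e|^2$ do not depend on the signs. They assemble into matching polynomials, which have no small zeros and can be divided out. What remains is an orthogonal sum over disjoint cycles, as in the independent case.

Several earlier ideas enter here. The possibility of inserting a zero-free factor is raised in \cite[Section~2]{MR25}. The facts we need about matching polynomials go back to Heilmann and Lieb \cite{HL72} and Godsil and Gutman \cite{GG81}, and they also underlie the signings of Marcus, Spielman, and Srivastava \cite{MSS15}. The closest work we know is that of Koehler and Leung \cite{KL26}. To prove a limit theorem for Wigner matrices with i.i.d.\ entries having four moments, they resum over matchings and divide the characteristic polynomial by its mean, a Hermite polynomial. We instead condition on the graph and its weights, and divide by the matching polynomial of that realization.

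We now state the three theorems of \cite{MR25}, with explicit constants that we have not optimized.

\parhead{Independent entries.}
Call an $n\times n$ complex random matrix $\bM$ a \emph{non-asymptotic Girko matrix} if its entries are independent, with $\E\bM_{ij}=0$ and $\E|\bM_{ij}|^2\le1/n$.

\begin{theorem}\label{thm:girko}
A non-asymptotic Girko matrix satisfies $\E\rho(\bM)^2\le4$. For every $\eps>0$, the expected number of its eigenvalues of modulus greater than $1+\eps$ is at most $\eps^{-2}$.
\end{theorem}

The known proof is already very short, and we claim no improvement on it. We include it because it is the model for the proof of Theorem~\ref{thm:signing}.

\parhead{Hermitian matrices.}
A \emph{non-asymptotic Wigner matrix} is an $n\times n$ Hermitian random matrix $\bM$ with zero diagonal and independent entries above it, such that $\E\bM_{ij}=0$ and both $\E|\bM_{ij}|^2$ and $\E|\bM_{ij}|^4$ are at most $1/n$. Write $\sigma(M)$ for the largest Euclidean norm of a row of $M$. The \emph{nonbacktracking matrix} of $M$ is indexed by the arcs $ij$, $i\ne j$, of the complete graph:
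\[
B_M[ij,k\ell]=\mathbf{1}[j=k,\ i\ne\ell]\cdot M_{k\ell}.
\]

\begin{theorem}\label{thm:wigner}
Every non-asymptotic Wigner matrix $\bM$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\E\rho(B_{\bM})^2\le5000$.
\item For every $\eps>0$, with probability at least $1-\eps$ we have $\rho(\bM)\le\frac{18}{\eps}\,(1+\sigma(\bM))$.
\end{enumerate}
Part (b) holds without the hypothesis on fourth moments.
\end{theorem}

\begin{remark}
Part (b) is a relative of Seginer's theorem for i.i.d.\ entries \cite{Seg00}. In \cite{MR25} it is deduced from (a) through an inequality of Ihara--Bass type \cite{BGBK20}, a route that uses fourth moments and gives a constant of order $\eps^{-1/2}$. We deduce it from Theorem~\ref{thm:signing}. For (a) we keep the outline of \cite{MR25}, an expansion over subgraphs, but replace the analysis of cancellations among nonbacktracking permutations by the AM--GM inequality.
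\end{remark}

\parhead{Regular graphs.}
For a $d$-regular multigraph $G$ with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, put $\lambda(G)=\max\{\lambda_2,-\lambda_n\}$. Friedman \cite{Fri08} showed that a random regular graph of fixed degree has $\lambda(\bG)\le2\sqrt{d-1}+o(1)$ with high probability. Later proofs use nonbacktracking walks \cite{Bor20}, resolvents \cite{HY24}, or the polynomial method \cite{CGTvH24}. The standard route to the weaker bound $O(\sqrt d)$ is that of Kahn and Szemer\'edi \cite{FKS89}, adapted to the configuration model in \cite{BFSU99}. It needs a net on the sphere, a concentration inequality for light pairs of coordinates, and a discrepancy estimate with a dyadic case analysis for heavy pairs. Tropp \cite{Tro26} treats a related model by means of a general comparison theorem for random matrices. The proof in \cite{MR25} estimates mixed moments of the centered adjacency matrix by Laplace's method and a case analysis, and then passes through the nonbacktracking matrix.

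\begin{theorem}\label{thm:dreg}
Let $n,d\ge2$ with $nd$ even, and draw a $d$-regular multigraph $\bG$ on $[n]$ from the configuration model. Then $\E\lambda(\bG)^2\le86^2d$. In particular, for every $\eps>0$, with probability at least $1-\eps$,
\[
\lambda(\bG)\le\frac{122}{\sqrt\eps}\,\sqrt{d-1}.
\]
\end{theorem}

Our proof rematches a random half of the edges and gives them a minus sign. This compares $\bG$ with a randomly signed graph, to which Theorem~\ref{thm:signing} applies. The only further input is the expected number of cycle packings. Like \cite{MR25}, we do not recover Friedman's sharp constant.

\parhead{Organization.}
Section~\ref{sec:complex} contains the one analytic inequality we use, and Section~\ref{sec:girko} applies it to Girko matrices. Theorem~\ref{thm:signing} is proved in Section~\ref{sec:signing}. Sections~\ref{sec:wigner} and~\ref{sec:dreg}, which are independent of each other, prove Theorems~\ref{thm:wigner} and~\ref{thm:dreg}.

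\section{A complex analytic inequality}\label{sec:complex}

We write $\E_{|z|=r}$ for the average over the circle of radius $r$, and list eigenvalues with multiplicity. The following form of Landau's classical inequality is derived from Jensen's formula in \cite[Section~2]{MR25}. We give the usual proof by reflection of zeros.

\begin{lemma}\label{lem:landau}
Let $M$ be a square matrix and $\tau>0$. Let $g$ be a polynomial with $g(0)=1$ and no zero in the disk $|z|\le1/\tau$. Then, with $\lambda$ running over the eigenvalues of $M$,
\[
\frac{\rho(M)^2}{\tau^2}\le\prod_\lambda\max\Bigl\{1,\frac{|\lambda|^2}{\tau^2}\Bigr\}\le\E_{|z|=1/\tau}\left|\frac{\det(I-zM)}{g(z)}\right|^2.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, rescale so that $\tau=1$. In $\prod_\lambda(1-\lambda z)/g(z)$, replace each factor $1-\lambda z$ having $|\lambda|>1$ by $\overline\lambda-z$, which has the same modulus on the unit circle. The resulting function $h$ is holomorphic near the closed unit disk, and $|h(0)|=\prod_\lambda\max\{1,|\lambda|\}$. Finally, $|h(0)|^2=|\E_{|z|=1}h(z)|^2\le\E_{|z|=1}|h(z)|^2$.
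\end{proof}

\section{Eigenvalue bounds for Girko matrices}\label{sec:girko}

For any $n\times n$ matrix $M$, the Leibniz formula gives
\begin{equation}\label{eq:leibniz}
\det(I-zM)=\sum_\Gamma\ \prod_{C\in\Gamma}\Bigl(-\prod_{ij\in C}zM_{ij}\Bigr).
\end{equation}
Here $\Gamma$ runs over families of vertex-disjoint directed cycles in $[n]$, lengths one and two included. Such a family is a permutation of a subset of $[n]$, so there are $\binom nk k!\le n^k$ families with $k$ arcs. The next computation is from \cite{BCGZ22} and \cite[Section~3]{MR25}.

\begin{proof}[Proof of Theorem~\ref{thm:girko}]
Distinct terms of \eqref{eq:leibniz} involve distinct sets of independent centered entries, so they are orthogonal. For $|z|=1/\tau$ with $\tau^2=1+\eps$, it follows that
\[
\E|\det(I-z\bM)|^2\le\sum_{k\ge0}n^k(\tau^2n)^{-k}=1+\frac1\eps.
\]
Apply Lemma~\ref{lem:landau} with $g=1$. The choice $\eps=1$ gives $\E\rho(\bM)^2\le4$. If $\bm K$ eigenvalues have modulus above $1+\eps$, each contributes at least $1+\eps$ to the product in the lemma. Hence $1+\eps\E\bm K\le\E(1+\eps)^{\bm K}\le1+1/\eps$.
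\end{proof}

\section{Random signings and the matching polynomial}\label{sec:signing}

In this section, $G$, $w$, and $\tau$ are as in Theorem~\ref{thm:signing}.

\begin{definition}
The \emph{matching polynomial} of a set $U\subseteq[n]$ is
\[
m_U(z)=\sum_D\ \prod_{e\in D}\bigl(-z^2|w_e|^2\bigr),
\]
where $D$ runs over the sets of pairwise disjoint non-loop edges inside $U$. The empty set contributes $1$.
\end{definition}

The first lemma and its proof are due to Heilmann and Lieb \cite{HL72}.

\begin{lemma}\label{lem:ratio}
If $|z|\le1/\tau$, then $|m_{U-v}(z)|\le2|m_U(z)|$ whenever $v\in U\subseteq[n]$. Since $m_\emptyset=1$, no $m_U$ vanishes in this disk.
\end{lemma}

\begin{proof}
Sorting the matchings by the edge that covers $v$, if any, gives
\[
m_U=m_{U-v}-z^2\sum_{u\in U-v}\ \sum_{e\text{ joining }u,v}|w_e|^2\,m_{U-v-u}.
\]
By induction on $|U|$, we have $|m_{U-v-u}|\le2|m_{U-v}|$. As $|z|^2\sum_{e\ni v}|w_e|^2\le\frac14$, the subtracted term has modulus at most $\frac12|m_{U-v}|$.
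\end{proof}

The second lemma is the classical expansion of the characteristic polynomial in matching polynomials. Its average over the signs is the Godsil--Gutman identity \cite{GG81}. For a cycle packing $F$, write $s^F=\prod_{e\in F}s_e$, and let $V(F)$ be the set of vertices it covers, so that $|V(F)|=|F|$.

\begin{lemma}\label{lem:expansion}
There are numbers $a_F$, not depending on $s$ or $z$, such that $|a_F|\le\prod_{e\in F}2|w_e|$ and
\[
\det(I-zA_s)=\sum_{\text{cycle packings }F}s^F\,a_F\,z^{|F|}\,m_{[n]\setminus V(F)}(z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:signed}, each edge $e$, including a loop, supplies two opposite arcs with weights $s_ew_e$ and $s_e\overline{w_e}$, and $A_s[u,v]$ is the total weight of the arcs from $u$ to $v$. Substitute this into \eqref{eq:leibniz} and expand. The directed cycles of arcs that appear are of two kinds.
\begin{itemize}
\item A cycle that goes out and back along one non-loop edge $e$ contributes $-z^2|w_e|^2$.
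\item Every other cycle is one of the two orientations of a cycle $C$ of $G$. Together these contribute $-2\operatorname{Re}(w_C)\,s^Cz^{|C|}$, where $w_C$ is the product of the unsigned arc weights along either orientation.
\end{itemize}
Fix the packing $F$ formed by the cycles of the second kind. Those of the first kind form an arbitrary matching outside $V(F)$, and summing over them gives $m_{[n]\setminus V(F)}(z)$. The formula therefore holds with $a_F=\prod_C(-2\operatorname{Re}w_C)$, a product over the at most $|F|$ cycles of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signing}]
Let $|z|=1/\tau$. Deleting the vertices of $F$ one at a time in Lemma~\ref{lem:ratio} gives $|m_{[n]\setminus V(F)}(z)|\le2^{|F|}|m_{[n]}(z)|$. The random variables $\bs^F$ are orthonormal, so Lemma~\ref{lem:expansion} yields
\[
\E_{\bs}\left|\frac{\det(I-zA_{\bs})}{m_{[n]}(z)}\right|^2
=\sum_F\frac{|a_F|^2}{\tau^{2|F|}}\left|\frac{m_{[n]\setminus V(F)}(z)}{m_{[n]}(z)}\right|^2
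\le\sum_F\prod_{e\in F}\frac{16\,|w_e|^2}{\tau^2}.
\]
Now apply Lemma~\ref{lem:landau} with $g=m_{[n]}$.
\end{proof}

\section{Eigenvalue bounds for Wigner matrices}\label{sec:wigner}

\parhead{The norm.}
Here the signs come from the standard device of subtracting an independent copy.

\begin{proof}[Proof of Theorem~\ref{thm:wigner}(b)]
Let $\bM'$ be an independent copy of $\bM$, and put $\bW=\bM-\bM'$ and $\bm\tau=8+2\sigma(\bW)$. The entries of $\bW$ above the diagonal are independent and symmetric, with $\E|\bW_{ij}|^2\le2/n$. Signing them at random therefore changes neither the law of $\bW$ nor the value of $\bm\tau$. Condition on $\bW$ and apply Theorem~\ref{thm:signing} to the complete graph with weights $\bW_{ij}$. By the count after \eqref{eq:leibniz}, this graph has at most $n^k$ cycle packings with $k$ edges. Since $16/\bm\tau^2\le1/4$,
\[
\E\frac{\rho(\bW)^2}{\bm\tau^2}\le\sum_F\prod_{e\in F}\frac{\E|\bW_e|^2}{4}\le\sum_{k\ge0}n^k(2n)^{-k}=2.
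\]

To return to $\bM$, choose a unit vector $\bu$, depending only on $\bM$, with $|\bu^*\bM\bu|=\rho(\bM)$. By independence, $\E|\bu^*\bM'\bu|^2\le\frac4n\E\sum_{i<j}|\bu_i|^2|\bu_j|^2\le2$. Thus
\[
\bY=\frac{8\rho(\bW)}{\bm\tau}+|\bu^*\bM'\bu|
\qquad\text{satisfies}\qquad
\E\bY^2\le(8\sqrt2+\sqrt2)^2=162.
\]
Whenever $\sigma(\bM')\le\sigma(\bM)$, we have $\bm\tau\le8(1+\sigma(\bM))$, and so
\[
\rho(\bM)\le\rho(\bW)+|\bu^*\bM'\bu|\le\bY\cdot(1+\sigma(\bM)).
\]
Call a matrix $M$ \emph{bad} if $\rho(M)>t\,(1+\sigma(M))$, and let $p$ be the probability that $\bM$ is bad. By symmetry, with probability at least $p^2/2$ both copies are bad and $\sigma(\bM')\le\sigma(\bM)$. On this event $\bY>t$. Markov's inequality gives $p^2/2\le162/t^2$, that is, $p\le18/t$. Take $t=18/\eps$.
\end{proof}

\parhead{The nonbacktracking matrix.}
Let $B[ij,k\ell]=\mathbf 1[j=k,\ i\ne\ell]$. For a set $H$ of arcs, let $B[H]$ be the principal submatrix of $B$ on $H$, and put $M^H=\prod_{ij\in H}M_{ij}$. Since $B_M$ is obtained by scaling the columns of $B$, expansion in principal minors gives
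\begin{equation}\label{eq:minors}
\det(I-zB_M)=\sum_H(-z)^{|H|}\det(B[H])\,M^H.
\end{equation}
Let $\underline H$ be the simple graph on $[n]$ obtained from $H$ by forgetting directions and multiplicities. We identify such graphs with their edge sets, and call a graph \emph{leafless} if no vertex has degree exactly one.

\begin{lemma}\label{lem:minor}
For every $H$, we have $|\det B[H]|\le2^{|H|}$. Moreover, $\det B[H]=0$ unless $\underline H$ is leafless.
\end{lemma}

\begin{proof}
Let $x_v,y_v\in\{0,1\}^H$ indicate the arcs of $H$ that enter and leave $v$, respectively. Then $B[H]=\sum_vx_vy_v^\top-T$, where $T[ij,k\ell]=\mathbf 1[k\ell=ji]$ has at most $|H|$ nonzero entries. By the triangle inequality for the trace norm and Cauchy--Schwarz, the singular values of $B[H]$ sum to at most $\sum_v\|x_v\|\|y_v\|+|H|\le2|H|$. By AM--GM, their product is at most $2^{|H|}$.

If $u$ is the only neighbor of $v$ in $\underline H$, then either $uv\in H$ and its row in $B[H]$ is zero, or $vu\in H$ and its column is zero.
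\end{proof}

\begin{lemma}\label{lem:leafless}
There are at most $(\eu n)^k$ leafless graphs on $[n]$ with $k$ edges.
\end{lemma}

\begin{proof}
Let $k\ge1$. Ordering and orienting the edges of such a graph produces $2^kk!$ words in $[n]^{2k}$ in which no letter occurs exactly once, and each word determines the graph. Words with this property have exponential generating function $(\eu^x-x)^n$, which is at most $\eu^{nx^2}$ for $x>0$. Taking $x^2=k/n$, we find that the number of graphs is at most
\[
\frac{(2k)!}{2^kk!}\cdot\frac{\eu^{nx^2}}{x^{2k}}=1\cdot3\cdots(2k-1)\cdot\Bigl(\frac{\eu n}{k}\Bigr)^k\le(\eu n)^k,
\]
where the last step is AM--GM.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wigner}(a)]
Given sets of arcs $H$ and $H'$, let $R=\underline{H}\cup\underline{H'}$. For each edge $\{i,j\}$ of $R$, a nonempty subset of the four conditions $ij\in H$, $ji\in H$, $ij\in H'$, $ji\in H'$ holds, and these subsets determine $(H,H')$. We claim that
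\begin{equation}\label{eq:moment}
\Bigl|\E\bM^H\,\overline{\bM^{H'}}\Bigr|\le n^{-|R|}.
\end{equation}
Indeed, the expectation factors over the edges of $R$. An edge used once contributes $0$. An edge used $r\in\{2,3,4\}$ times contributes at most $\E|\bM_{ij}|^r\le1/n$ in modulus, where the case $r=3$ follows from Cauchy--Schwarz.

A union of leafless graphs is leafless. Hence \eqref{eq:minors}, \eqref{eq:moment}, and Lemma~\ref{lem:minor} give
\[
\E|\det(I-zB_{\bM})|^2
\le\sum_{R\text{ leafless}}n^{-|R|}\sum_{\underline H\cup\underline{H'}=R}(2|z|)^{|H|+|H'|}
=\sum_{R\text{ leafless}}\left(\frac{(1+2|z|)^4-1}{n}\right)^{|R|}.
\]
For $|z|=1/50$ the numerator is less than $0.17<1/(2\eu)$, so the sum is at most $2$ by Lemma~\ref{lem:leafless}. Lemma~\ref{lem:landau} with $g=1$ gives $\E\rho(B_{\bM})^2\le2\cdot50^2$.
\end{proof}

\section{On symmetrizing random regular graphs}\label{sec:dreg}

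Throughout this section, $n,d\ge2$ and $N=nd$ is even.

\begin{definition}[Configuration model]
Attach $d$ \emph{half-edges} to each vertex of $[n]$, and let $\bP$ be a uniform perfect matching of the $N$ half-edges. Its pairs are the edges of $\bG$. We identify $\bP$ with its symmetric $N\times N$ permutation matrix. If $S\in\{0,1\}^{N\times n}$ records the vertex to which each half-edge is attached, then the adjacency matrix of $\bG$ is $S^\top\bP S$.
\end{definition}

A \emph{uniform signed matching} is a uniform perfect matching with an independent uniform sign on each pair. If $\bQ$ is its signed matrix, then $\tA=S^\top\bQ S$ is the matrix \eqref{eq:signed} of a randomly signed draw from the configuration model, with unit weights. We first bound $\tA$, and then compare $\bG$ with it.

\begin{lemma}\label{lem:signed-dreg}
$\E\rho(\tA)^2\le200d$.
\end{lemma}

\begin{proof}
A cycle packing with $k\ge1$ edges corresponds to a set of $2k$ half-edges, two at each of $k$ vertices, that are matched among themselves. A fixed set of $2k$ half-edges is matched in this way with probability
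\[
\frac{2k-1}{N-1}\cdot\frac{2k-3}{N-3}\cdots\frac{1}{N-2k+1}\le\Bigl(\frac{2k}{N}\Bigr)^k.
\]
The expected number of cycle packings with $k$ edges is therefore at most
\[
\binom nk\binom d2^k\Bigl(\frac{2k}{nd}\Bigr)^k\le\Bigl(\frac{\eu n}{k}\cdot\frac{d^2}{2}\cdot\frac{2k}{nd}\Bigr)^k=(\eu d)^k.
\]
Apply Theorem~\ref{thm:signing} with $\tau^2=100d$ and average over the graph. This gives $\E\rho(\tA)^2\le100d\sum_{k\ge0}(16\eu/100)^k\le200d$.
\end{proof}

The next lemma takes the place of subtracting an independent copy. It resembles the linear regression condition in Stein's method of exchangeable pairs. Let $J$ be the $N\times N$ all-ones matrix.

\begin{lemma}\label{lem:resample}
One can couple $\bP$ with a uniform signed matching $\bQ$ so that, for some number $\gamma\ge1/6$,
\[
\E[\bQ\mid\bP]=\gamma\Bigl(\bP-\frac{J-I}{N-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Give the pairs of $\bP$ independent uniform signs, and keep the positive pairs. Break up the negative pairs, rematch their half-edges uniformly at random, and declare the new pairs negative. Call the result $\bQ$. In a uniform signed matching, conditionally on the positive pairs, the negative pairs form a uniform matching of the remaining half-edges. Rematching thus preserves the law, and $\bQ$ is a uniform signed matching.

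The permutations of half-edges that preserve $\bP$ act transitively on the pairs in $\bP$, and also on the pairs of distinct half-edges not in $\bP$. Since $\bQ$ is symmetric with zero diagonal,
\[
\E[\bQ\mid\bP]=\alpha\bP-\beta\,(J-I-\bP)
\]
for some numbers $\alpha,\beta$ depending only on $N$. A row sum of $\bQ$ is the sign given to that half-edge, which has conditional mean zero. Hence $\alpha=(N-2)\beta$, and the stated identity holds with $\gamma=\frac{N-1}{N-2}\,\alpha$.

It remains to show that $\alpha\ge1/6$. Fix a pair $ab$ of $\bP$. We have $\bQ_{ab}=1$ if it is kept, $\bQ_{ab}=-1$ if it is broken and formed again, and $\bQ_{ab}=0$ otherwise. Being kept and being broken are equally likely, so $\alpha$ is the probability that $ab$ is broken and not formed again. As $N\ge4$, we may fix a second pair of $\bP$. Both pairs are broken with probability $1/4$, and then $a$ has at least three equally likely new partners. Thus $\alpha\ge\frac14\cdot\frac23=\frac16$.
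\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dreg}]
Use the coupling of Lemma~\ref{lem:resample} and condition on $\bP$. Let $x$ be a real unit eigenvector of $S^\top\bP S$, orthogonal to the all-ones vector, whose eigenvalue $\mu$ satisfies $|\mu|=\lambda(\bG)$. Since $JSx=0$ and $\|Sx\|^2=d$,
\[
\E\bigl[x^\top\tA x\bigm|\bP\bigr]=\gamma\Bigl(\mu+\frac d{N-1}\Bigr).
\]
As $d\le N-1$, we obtain $\lambda(\bG)\le1+6\E[\rho(\tA)\mid\bP]$. Taking $L^2$ norms and using Lemma~\ref{lem:signed-dreg},
\[
\bigl(\E\lambda(\bG)^2\bigr)^{1/2}\le1+6\sqrt{200d}\le86\sqrt d.
\]
The probability bound follows from Markov's inequality, because $86^2d\le122^2(d-1)$ for $d\ge2$.
\end{proof}

\begin{thebibliography}{CGTvH24}

\bibitem[BCGZ22]{BCGZ22}
Charles Bordenave, Djalil Chafa\"i, and David Garc\'ia-Zelada.
Convergence of the spectral radius of a random matrix through its characteristic polynomial.
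\emph{Probability Theory and Related Fields}, 182, 2022.

\bibitem[BFSU99]{BFSU99}
Andrei Broder, Alan Frieze, Stephen Suen, and Eli Upfal.
Optimal construction of edge-disjoint paths in random graphs.
\emph{SIAM Journal on Computing}, 28(2):541--573, 1999.

\bibitem[BGBK20]{BGBK20}
Florent Benaych-Georges, Charles Bordenave, and Antti Knowles.
Spectral radii of sparse random matrices.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56(3), 2020.

\bibitem[BLR25]{BLR25}
Ferenc Bencs, Kuikui Liu, and Guus Regts.
On zeros and algorithms for disordered systems: mean-field spin glasses.
arXiv:2507.15616, 2025.

\bibitem[Bor20]{Bor20}
Charles Bordenave.
A new proof of Friedman's second eigenvalue theorem and its extension to random lifts.
\emph{Annales scientifiques de l'\'Ecole normale sup\'erieure}, 53(6), 2020.

\bibitem[CGTvH24]{CGTvH24}
Chi-Fang Chen, Jorge Garza-Vargas, Joel Tropp, and Ramon van Handel.
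A new approach to strong convergence.
arXiv:2405.16026, 2024.

\bibitem[FKS89]{FKS89}
Joel Friedman, Jeff Kahn, and Endre Szemer\'edi.
On the second eigenvalue of random regular graphs.
In \emph{Proceedings of the 21st ACM Symposium on Theory of Computing}, pages 587--598, 1989.

\bibitem[Fri08]{Fri08}
Joel Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Memoirs of the American Mathematical Society}, 195(910), 2008.

\bibitem[GG81]{GG81}
Chris Godsil and Ivan Gutman.
On the matching polynomial of a graph.
In \emph{Algebraic Methods in Graph Theory}, pages 241--249. North-Holland, 1981.

\bibitem[HL72]{HL72}
Ole Heilmann and Elliott Lieb.
Theory of monomer-dimer systems.
\emph{Communications in Mathematical Physics}, 25:190--232, 1972.

\bibitem[HY24]{HY24}
Jiaoyang Huang and Horng-Tzer Yau.
Spectrum of random $d$-regular graphs up to the edge.
\emph{Communications on Pure and Applied Mathematics}, 77(3):1635--1723, 2024.

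\bibitem[KL26]{KL26}
Frederic Koehler and Pui Kuen Leung.
Wigner matrices and the $\alpha$-determinant.
arXiv:2611.30883, 2026.

\bibitem[MR25]{MR25}
Sidhanth Mohanty and Amit Rajaraman.
Eigenvalue bounds for random matrices via zerofreeness.
arXiv:2509.25471, 2025.

\bibitem[MSS15]{MSS15}
Adam Marcus, Daniel Spielman, and Nikhil Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees.
\emph{Annals of Mathematics}, 182(1):307--325, 2015.

\bibitem[Seg00]{Seg00}
Yoav Seginer.
The expected norm of random matrices.
\emph{Combinatorics, Probability and Computing}, 9(2):149--166, 2000.

\bibitem[Tro26]{Tro26}
Joel Tropp.
Comparison theorems for the extreme eigenvalues of a random symmetric matrix.
arXiv:2603.04365, 2026.

\end{thebibliography}

\end{document}
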